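\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\foS}{\mathfrak{S}}
\newcommand{\foC}{\mathfrak{C}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
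\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Surfaces with log terminal normalization]
      {Degenerations of surfaces with log terminal normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of surfaces over a discrete valuation ring with perfect residue field, whose total space is normal.
We prove that the closed fiber is normal, provided that it is regular in codimension one and
its normalization has only log terminal or sandwiched singularities.
This holds in all characteristics, equal or mixed, without any assumption on the canonical class of the total space.
In particular, a purely log terminal center on a threefold is normal whenever it is Cartier,
also for $p=2,3,5$. The proof transplants the local family into a projective one,
and applies the classification of surfaces to the generic fiber.
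\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Let $X$ be a normal threefold, and $D\subset X$ be an effective Cartier divisor with isolated singularities.
The surface $D$ is reduced, and it is normal precisely when $X$ is Cohen--Macaulay along $D$.
Otherwise $D$ arises from its normalization $\bar{D}$ by pinching a finite subscheme. This happens, for example,
for the hyperplane sections through the vertex of a normal cone over an abelian surface.
One would like to know which singularities on $\bar{D}$ exclude such behavior.
In characteristic zero all rational singularities do. This follows from Grauert--Riemenschneider vanishing,
by the type of argument used by Elkik \cite{Elkik 1978}.

In characteristic $p>0$ the vanishing theorem fails, and the problem has mostly been studied for
purely log terminal pairs $(X,D+\Delta)$, where $D$ is allowed to be a Weil divisor.
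Hacon and Xu \cite{Hacon; Xu 2015} proved that $D$ is normal for $p>5$, and
Ma, Schwede, Tucker, Waldron and Witaszek \cite{MSTWW 2022} obtained the analogue in mixed characteristic.
For small primes, Hacon and Witaszek \cite{Hacon; Witaszek 2022} showed that $\bar{D}\ra D$ is a universal homeomorphism
if $X$ is $\QQ$-factorial. Cascini and Tanaka \cite{Cascini; Tanaka 2019} found examples with $p=2$ where it is not an isomorphism.
Koll\'ar \cite{Kollar 2023} pointed out that no such example seemed to be known in which $D$ is \emph{Cartier}.

The Cartier case is the one that matters for moduli, because there $D$ is the closed fiber of a family.
Posva \cite{Posva 2021} isolated Serre's condition $(S_2)$ for such fibers as one of the obstacles to the existence of stable limits of surfaces.
Arvidsson, Bernasconi and Patakfalvi \cite{ABP 2024} established it for locally stable families in residue characteristic $p>5$.
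For fibers of higher dimension it fails, by examples of Koll\'ar \cite{Kollar 2023} and Posva \cite{Posva 2025}.

Here we settle the problem for log terminal normalizations, in every characteristic.
No boundary is needed, and the canonical class of $X$ need not be $\QQ$-Cartier.
The method also covers the \emph{sandwiched singularities} of Spivakovsky \cite{Spivakovsky 1990}, that is,
those occurring on normal modifications of smooth surfaces. Most of these are far from log canonical.

\begin{maintheorem}
(See Thm.\ \ref{main})
Let $R$ be a discrete valuation ring with perfect residue field, and $X$ be a normal scheme, flat and of finite type over $R$.
Suppose the closed fiber $X_0$ is a surface that is regular in codimension one, and that
each singularity on its normalization is log terminal or sandwiched. Then $X_0$ is normal.
\end{maintheorem}

It follows that the examples missing in Koll\'ar's remark do not exist:

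\begin{maintheorem}
(See Cor.\ \ref{plt})
Let $(X,D+\Delta)$ be a three-dimensional purely log terminal pair over a perfect field of arbitrary characteristic,
where the prime divisor $D$ is Cartier. Then $D$ is normal, and $X$ is Cohen--Macaulay along $D$.
\end{maintheorem}

In the first result one cannot replace log terminal by log canonical: A normal cone over an elliptic scroll is not Cohen--Macaulay,
and its general hyperplane section through the vertex has a simple elliptic normalization.
We do not treat locally stable families with strictly log canonical fibers,
and we do not know whether the result extends to all rational singularities.

The proof uses neither the minimal model program for threefolds nor Frobenius splittings.
We place the singularity of $\bar{D}$ on a projective surface without local-to-global obstructions,
pinch this surface, and extend the given local deformation.
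The length $\delta$ of the pinching then appears as a defect in the Euler characteristic of a \emph{normal} projective surface.
Usually the compactification can be chosen rational, and $\delta>0$ would produce an abelian variety that is excluded for topological reasons.
For the rational double points $E_7$ and $E_8$ we work with Weierstra\ss{} fibrations of Euler characteristic three instead,
and conclude with Noether's formula.

Several ingredients are classical in the theory of smoothings of normal singularities.
Globalizing a deformation on a surface with $H^2(\Theta)=0$ goes back to Wahl \cite{Wahl 1981},
and was used in positive characteristic by Lee and Nakayama \cite{Lee; Nakayama 2013}.
The comparison of Noether's formula on two fibers is the idea behind Laufer's formula for the Milnor number \cite{Laufer 1977}.
Our topological input is in the spirit of Greuel and Steenbrink \cite{Greuel; Steenbrink 1983}, and
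the passage from a star-shaped singularity to a graded one was studied by Tomari and Watanabe \cite{Tomari; Watanabe 1989}.

\medskip
We proceed in five steps.
Section \ref{Global} constructs the projective family and shows that its generic fiber has first Betti number zero.
From this we derive in Section \ref{Criteria} two conditions on a compactification that each force $\delta=0$.
Such compactifications are written down for quasihomogeneous rational double points in Section \ref{Double points},
and produced for all log terminal singularities in Section \ref{Log terminal}.
The main results are assembled in Section \ref{Normality}.

%===========================================================
\section{Global deformations of pinched surfaces}
\label{Global}

Since the base ring will be enlarged several times, we first record that this is harmless.

\begin{lemma}
\label{base change}
Let $R\subset R'$ be an extension of discrete valuation rings, $X$ be a flat $R$-scheme of finite type,
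and $x$ be a closed point on the closed fiber $X_0$. Suppose that $\O_{X,x}$ is normal of dimension three,
and that $X_0$ is smooth on a punctured neighborhood of $x$. Then $X\otimes_RR'$ is normal at the points of its closed fiber lying over $x$.
\end{lemma}

\proof
The projection $X\otimes_RR'\ra X$ is flat. Its fibers are spectra of tensor products of two field extensions, one of them finitely generated,
and are thus Cohen--Macaulay. So condition $(S_2)$ is preserved.
Near a point over $x$, the locus where $X\otimes_RR'$ is not smooth over $R'$ meets the closed fiber in a finite set.
It therefore has dimension at most one, and condition $(R_1)$ holds.
\qed

\medskip
From here until the end of Section \ref{Log terminal}, the field $k$ is algebraically closed of characteristic $p\geq 0$,
and $\ell\neq p$ is a prime. Let $B$ be a complete local $k$-algebra with residue field $k$ that is normal of dimension two.
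Let $R$ be a complete discrete valuation ring with residue field $k$, uniformizer $t$, and field of fractions $K$.

By a \emph{pinched deformation} of $B$ we mean a normal local $R$-algebra $A$,
together with an inclusion of $k$-algebras $A/tA\subset B$ of finite colength
$$
\delta=\dim_k B/(A/tA).
$$
We require that $A$ is the complete local ring of some flat $R$-scheme of finite type, at a closed point of the closed fiber.
Our task is to show $\delta=0$ for suitable $B$.

A \emph{model} for $B$ is a connected normal projective surface $S$ over $k$, with a point $s\in S$ and an isomorphism $\O_{S,s}^\wedge\simeq B$,
such that $S^\circ=S\smallsetminus\{s\}$ is smooth.
If $\shF$ is a coherent sheaf on $S$ that is locally free on $S^\circ$, Serre duality and the reflexivity of $\omega_S$ give
\begin{equation}
\label{duality}
H^2(S,\shF)^\vee=\Hom(\shF,\omega_S)=H^0(S^\circ,\shF^\vee\otimes\omega_S).
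\end{equation}
For an invertible sheaf $L$, write
$$
0\lra\O_S\lra\shA_L\lra\Theta_S\lra 0
$$
for the Atiyah extension. Thus $\shA_L$ is the sheaf of infinitesimal automorphisms of the pair $(S,L)$.

\begin{proposition}
\label{globalization}
Let $A$ be a pinched deformation of $B$. Suppose $S$ is a model for $B$, with an ample invertible sheaf $L$ satisfying $H^2(S,\shA_L)=0$.
Then there is a flat projective $R$-scheme $\foS$ with the following properties:
\begin{enumerate}
\item The closed fiber $S'$ is integral with normalization $S$. The map $S\ra S'$ is a universal homeomorphism,
and an open embedding on $S^\circ$.
\item There is an isomorphism of $R$-algebras $\O_{\foS,s}^\wedge\simeq A$.
\item The sheaf $L$ is the pullback of an ample invertible sheaf on $\foS$, again denoted by $L$.
\item The geometric generic fiber $T$ is a connected normal surface, and
$$
\chi(T,L^{\otimes m})=\chi(S,L^{\otimes m})-\delta\qquad\text{for all $m\in\ZZ$.}
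$$
\end{enumerate}
\end{proposition}

\proof
The subring $A/tA\subset B$ contains some power $\maxid_B^r$.
Let $\O_{S'}\subset\O_S$ be the sheaf of functions whose germ at $s$ lies in $A/tA$.
This defines a proper scheme $S'$, obtained by pinching the finite subscheme $\Spec(B/\maxid_B^r)$ (Ferrand \cite{Ferrand 2003}).
Its complete local ring at $s$ is $A/tA$.
A trivialization of $L$ on the finite subscheme descends $L$ to an invertible sheaf $L'$ on $S'$, which is ample.
The Atiyah sheaves for $L$ and $L'$ coincide outside $s$, so $H^2(S',\shA_{L'})=0$.

Choose an affine open neighborhood $U\subset S'$ of $s$ on which $L'$ is trivial.
Since $U$ is smooth away from $s$, the functor from deformations of $U$ to deformations of its complete local ring at $s$ is smooth
(\cite{Stacks}, Chapter ``Deformation Problems'', Section ``Deformations of completions'').
We obtain compatible flat liftings $U_n$ over $R/t^{n+1}$, whose complete local rings are compatibly identified with $A/t^{n+1}A$.

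Suppose that $(S',L')$ is lifted to $R/t^{n+1}$ in such a way that $U$ lifts to $U_n$.
Cover $S'$ by $U$ and finitely many affine open subsets of $S^\circ$. The pair lifts one step further on each of the latter,
and on $U$ we take $U_{n+1}$ with the trivial invertible sheaf.
The overlaps are smooth and affine, so these liftings become isomorphic there.
The obstruction to gluing lies in $H^2(S',\shA_{L'})=0$.
By induction and Grothendieck's Existence Theorem we get $\foS$ satisfying the first three assertions.

The scheme $\foS$ is normal at $s$, because $A$ is normal, and it is smooth over $R$ at all other closed points.
By Lemma \ref{base change} it remains normal after each finite extension of $R$. Hence $T$ is normal.
It is connected because $h^0(\O_{S'})=1$. Finally, we have
$\chi(T,L^{\otimes m})=\chi(S',L^{\otimes m})$ by flatness, and $\O_S/\O_{S'}$ has length $\delta$.
\qed

\medskip
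We shall use Grothendieck's Connectedness Theorem in the following form (\cite{SGA 2}, Expos\'e XIII, Th\'eor\`eme 2.1):
\emph{If $C$ is a complete local noetherian domain of dimension three and $t\in\maxid_C$, then the punctured spectrum of $C/tC$ is connected.}

\begin{proposition}
\label{first betti}
In the situation of Proposition \ref{globalization}, suppose that $B$ is a rational singularity and $H^1(S,\O_S)=0$.
Let $Y\ra T$ be a resolution of singularities. Then $H^1(T,\QQ_\ell)=H^1(Y,\QQ_\ell)=0$.
\end{proposition}

\proof
Let $T^\circ\subset T$ be the smooth locus. Its fundamental group surjects onto those of $T$ and $Y$.
So it is enough to bound the integers $n$ for which $T^\circ$ has a connected $\ZZ/\ell^n\ZZ$-torsor.

After a finite extension of $R$, such a torsor is defined over $K$.
By Abhyankar's Lemma we may also assume that it is unramified at the generic point of $S'$.
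Let $\foC\ra\foS$ be the normalization in the function field of the torsor.
By purity of the branch locus, this finite morphism is \'etale over the smooth locus of $\foS\ra\Spec(R)$.
It thus restricts to a torsor $C^\circ\ra S^\circ$.

The scheme $\foC$ is integral and proper over the complete ring $R$, so its closed fiber $C$ is connected.
We get $C^\circ$ by removing the finitely many points $c\in C$ over $s$. The complete local rings of $\foC$ at these points
are normal domains of dimension three. By the Connectedness Theorem, the punctured spectrum of each $\O_{C,c}$ is connected.
Hence $C^\circ$ is connected.

All units on $S^\circ$ are constant, so Kummer theory yields an element of order $\ell^n$ in $\Pic(S^\circ)$.
This group is a quotient of $\Pic(\tilde{S})$, where $\tilde{S}\ra S$ is the minimal resolution.
Our assumptions give $H^1(\tilde{S},\O_{\tilde{S}})=0$, so the group is finitely generated. This bounds $n$.
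\qed

%===========================================================
\section{Two criteria for normality}
\label{Criteria}

Let us say that a model $S$ for $B$ is \emph{of rational type} if $B$ is regular or a rational singularity, and
$$
H^1(S,\O_S)=H^2(S,\O_S)=H^2(S,\Theta_S)=0.
$$
In this case $H^2(S,\shA_L)$ vanishes for every invertible sheaf $L$.

\begin{proposition}
\label{rational criterion}
If $B$ has a model of rational type, then $\delta=0$ for all pinched deformations of $B$.
\end{proposition}

\proof
Choose an ample $L$, and let $T$ be as in Proposition \ref{globalization}.
We have $h^2(\O_{S'})=h^2(\O_S)=0$, hence $h^2(\O_T)=0$ by semicontinuity.
From $\chi(\O_T)=1-\delta$ we get $h^1(\O_T)=\delta$.
The group scheme $\Pic^0_T$ is smooth because $h^2(\O_T)=0$, and proper because $T$ is normal.
It is thus an abelian variety of dimension $\delta$, and $H^1(T,\QQ_\ell)$ has dimension $2\delta$.
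Proposition \ref{first betti} gives $\delta=0$.
\qed

\medskip
Our second criterion allows $H^2(S,\O_S)\neq 0$.
We call a model $S$ \emph{of elliptic type} if $B$ is a rational double point with at most eight exceptional curves,
the canonical class $K_S$ is nef, and there is an ample invertible sheaf $L$ such that
\begin{equation}
\label{elliptic type}
K_S^2=0,\quad K_S\cdot L=1,\quad h^1(\O_S)=0,\quad\chi(\O_S)=3,\quad H^2(S,\shA_L)=0.
\end{equation}

\begin{proposition}
\label{elliptic criterion}
If $B$ has a model of elliptic type, then $\delta=0$ for all pinched deformations of $B$.
\end{proposition}

\proof
Let $\foS$ and $T$ be as in Proposition \ref{globalization}, and let $Y\ra T$ be a resolution of singularities,
with $e$ exceptional curves. We have $3-\delta=\chi(\O_T)\geq\chi(\O_Y)$, so it suffices to prove $\chi(\O_Y)>2$.

We start with the second Betti number. The minimal resolution $\tilde{S}$ has $K^2=0$, $\chi=3$ and $b_1=0$.
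Noether's formula gives $b_2(\tilde{S})=34$. The group $H^2(S,\QQ_\ell)$ is the orthogonal complement of the exceptional curves
in $H^2(\tilde{S},\QQ_\ell)$. It has dimension at least $26$, and the cup product on it is non-degenerate.
Proper base change gives a homomorphism of rings
$$
H^*(S,\QQ_\ell)=H^*(\foS,\QQ_\ell)\lra H^*(T,\QQ_\ell)\lra H^*(Y,\QQ_\ell).
$$
It is injective in degree four, because $c_1(L)^2$ has non-zero image. So it is injective in degree two as well.
The image in degree two is orthogonal to the $e$ exceptional curves, which span a negative definite lattice. Therefore
\begin{equation}
\label{second betti}
b_2(Y)\geq 26+e.
\end{equation}

Next we use Matsusaka's Theorem: If a normal integral scheme is proper and flat over an excellent discrete valuation ring and
has ruled generic fiber, then each component of the closed fiber is ruled (\cite{Kollar 1996}, Chapter IV, Theorem 1.6).
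The surface $S$ is not ruled, since $K_{\tilde{S}}$ is nef, and $\foS$ stays normal after finite extensions of $R$.
So $Y$ is not ruled. It thus arises by some number $r$ of blowing-ups $h:Y\ra Y'$ from a smooth surface with $K_{Y'}$ nef. Write
$$
K_Y=h^*K_{Y'}+m_1\Gamma_1+\ldots+m_r\Gamma_r,\qquad m_i\geq 1,
$$
where the $\Gamma_i$ are the integral curves contracted by $h$.

The three polynomials $\chi(L^{\otimes m})$ formed on $S$, $T$ and $Y$ differ by constants.
Comparing linear terms, we get $K_Y\cdot L=K_S\cdot L=1$. Since $L$ is nef on $Y$, at most one $\Gamma_i$ has $\Gamma_i\cdot L>0$.
The others are exceptional for $Y\ra T$, because $L$ is ample on $T$. Thus $r\leq e+1$, and \eqref{second betti} yields $b_2(Y')\geq 25$.
Moreover $b_1(Y')=0$ by Proposition \ref{first betti}. Now Noether's formula reads
$$
12\chi(\O_Y)=K_{Y'}^2+2+b_2(Y')\geq 27,
$$
which gives the required inequality.
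\qed

\medskip
Models of rational type are inherited by singularities on modifications.
Recall from Artin \cite{Artin 1962} that rationality of a singularity depends only on the numerical data of the exceptional curves,
and that such a configuration on a smooth projective surface can be contracted to a normal projective surface.

\begin{lemma}
\label{modification}
Let $S$ be a model of rational type, and $Z\ra S$ be a projective birational morphism from a smooth surface that is an isomorphism over $S^\circ$.
Let $Z\ra S_1$ be the contraction of a connected curve lying over $s$ to a rational singularity.
Then $S_1$ is a model of rational type for this singularity.
\end{lemma}

\proof
The structure sheaves of $S$, $Z$ and $S_1$ have the same cohomology.
Furthermore, $S^\circ$ is a dense open subset of $S_1^\circ$.
By \eqref{duality} there is no non-zero section of $\Omega^1\otimes\omega$ over $S^\circ$. So there is none over $S_1^\circ$,
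which means $H^2(S_1,\Theta_{S_1})=0$.
\qed

\begin{corollary}
\label{sandwiched}
If $B$ is regular or a sandwiched singularity, it has a model of rational type.
\end{corollary}

\proof
For regular $B$ take $S=\PP^2$. A sandwiched singularity is rational, and is obtained by blowing up points over a smooth point
and contracting a connected part of the exceptional divisor. Its completion depends only on the corresponding blowing-ups of $k[[x,y]]$.
So we may perform them on $\PP^2$, and apply the lemma.
\qed

%===========================================================
\section{Models for rational double points}
\label{Double points}

The following quasihomogeneous polynomials $f_0(x,y,z)$ define rational double points of the indicated type, in every characteristic:
\begin{equation}
\label{equations}
\begin{gathered}
D_{2m}:\ z^2+x^2y+xy^m,\qquad D_{2m+1}:\ z^2+x^2y+y^mz\qquad(m\geq 2),\\
E_6:\ z^2+x^3+y^2z,\qquad E_7:\ z^2+x^3+xy^3,\qquad E_8:\ z^2+x^3+y^5.
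\end{gathered}
\end{equation}
For $p=2$ these are the forms $D_n^0$ and $E_n^0$ in Artin's list \cite{Artin 1977}. For $p\neq 2$ one obtains the usual equations by completing squares.

Our models will be effective Cartier divisors $S$ in smooth threefolds $P$, with normal sheaf $\shN$.
If $f$ is a local equation at the singular point, we write
$$
Q=k[[x,y,z]]/(f,f_x,f_y,f_z)
$$
for the Tjurina algebra. It sits in an exact sequence
\begin{equation}
\label{normal sequence}
0\lra\Theta_S\lra\Theta_P|S\lra\shN\lra Q\lra 0.
\end{equation}
Suppose that $H^1(S,\shN)=0$ and that $H^0(S,\shN)\ra Q$ is surjective.
Then the kernel of $\shN\ra Q$ has no first cohomology, so $H^2(S,\Theta_S)$ injects into $H^2(S,\Theta_P|S)$.

\begin{proposition}
\label{models d e6}
The singularities $D_n$ and $E_6$ in \eqref{equations} have models of rational type.
\end{proposition}

\proof
For $D_n$ the polynomial $f_0$ has degree two in the variables $x,z$.
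Regard these as affine coordinates on $\PP^2$, and $y$ as affine coordinate on $\PP^1$.
Fix a large integer $N$, and let $S\subset P=\PP^2\times\PP^1$ be the divisor of bidegree $(2,N+1)$ defined by
$$
f=f_0+y^Ng,
$$
where $g$ is general of bidegree $(2,1)$.
Over the complement of $y=0$, the linear system spanned by these equations is very ample, so $S$ is smooth there by Bertini.
We have $f\equiv z^2+x^2y$ modulo $y^2$, so the only singular point with $y=0$ is $x=z=0$.
Isolated hypersurface singularities are finitely determined (Boubakri, Greuel and Markwig \cite{BGM 2012}).
So for large $N$ the surface $S$ is a model for the given singularity.

The sheaf $\O_P(-2,-N-1)$ has no cohomology, hence $h^1(\O_S)=h^2(\O_S)=0$.
The sequence $0\ra\O_P\ra\O_P(S)\ra\shN\ra 0$ shows $H^1(S,\shN)=0$.
The relations $f$ and $f_y$ give $z^2=x^2=0$ in $Q/yQ$. So $Q$ is spanned by the products of $1,x,z,xz$ with powers of $y$.
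Its length does not depend on $N$, hence $H^0(S,\shN)\ra Q$ is surjective for large $N$.
Finally, $\Theta_P|S$ is a quotient of a sum of copies of $\O_S(1,0)$ and $\O_S(0,1)$.
These have no second cohomology by Serre duality, because $\omega_S=\O_S(-1,N-1)$ is anti-ample on the fibers of $S\ra\PP^1$.
Thus $H^2(S,\Theta_S)=0$.

For $E_6$ take the cubic surface $S\subset\PP^3$ with equation $z^2w+x^3+y^2z=0$. Its only singular point is $(0:0:0:1)$.
If $p=2$, the algebra $Q=k[x,y,z]/(x^2,y^2,z^2)$ is spanned by the square-free monomials.
If $p\neq 2$, we have $2z=-y^2$ and $x^3=y^3=0$ in $Q$, which is thus spanned by $x^i$, $x^iy$, $x^iz$ with $i\leq 2$.
In both cases the cubic forms surject onto $Q$. The groups $H^1(\O_S(3))$ and $H^2(\O_S(1))$ vanish, and so do $H^1(\O_S)$ and $H^2(\O_S)$.
We conclude as before.
\qed

\medskip
For the remaining two singularities the degree in $y$ will be bounded, so we need an explicit form of finite determinacy.

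\begin{lemma}
\label{determinacy}
Let $f_0$ be the polynomial for $E_7$ or $E_8$ in \eqref{equations}, and $g\in k[[x,y,z]]$. Then $f=f_0+y^6g$ and $f_0$ define isomorphic singularities.
\end{lemma}

\proof
For $E_8$ we have $f=z^2+x^3+uy^5$ with the unit $u=1+yg$. For $E_7$, Hensel's Lemma gives a power series $\eta$ with
$y^3\eta^3+\eta+g=0$. With $x'=x-y^3\eta$ one computes
$$
f=z^2+x'^3+ux'y^3,\qquad u=1+3\eta x'+3y^3\eta^2.
$$
Write $x$ again for $x'$. In both cases $u^{-6}f=f_0(u^{-2}x,u^{-1}y,u^{-3}z)$,
and the three arguments form a system of coordinates.
\qed

\begin{proposition}
\label{models e7 e8}
The singularities $E_7$ and $E_8$ in \eqref{equations} have models of elliptic type.
\end{proposition}

\proof
Grade the polynomial ring $k[y_0,y_1,w,x,z]$ by the free abelian group on two symbols $F,\Sigma$, via
\begin{gather*}
\deg(y_0)=\deg(y_1)=F,\qquad \deg(w)=\Sigma,\\
\deg(x)=2\Sigma+6F,\qquad\deg(z)=3\Sigma+9F.
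\end{gather*}
The torus $\GG_m^2$ acts freely on the open set in $\AA^5$ where $(y_0,y_1)\neq 0$ and $(w,xz)\neq 0$.
Let $P$ be the quotient. This is the complement of two sections in a $\PP(1,2,3)$-bundle over $\PP^1$.
On the chart $y_0=w=1$ put $y=y_1$, and consider
$$
f=f_0+c_0y^{18}+c_1y^{17}+c_2y^{12}x+c_3y^9z
$$
with general scalars $c_i$. Its homogenization of degree $6\Sigma+18F$ defines a projective surface $S\subset P$.
The projection $\pi:S\ra\PP^1$ is a Weierstra\ss{} fibration, with fiber class $F$ and section $\Sigma=\{w=0\}$.

The surface $S$ is smooth along $\Sigma$. On the chart $y_1=w=1$, the four added terms form the general affine-linear function
$c_0+c_1y_0+c_2x+c_3z$. So $S$ is smooth there, by Bertini applied to the graph of the remaining part of the equation.
The fiber over $y=0$ is the cuspidal cubic, and by Lemma \ref{determinacy} the surface has the given singularity at the cusp.
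Thus $S$ is a model.

Adjunction gives $K_S=F$. Since $x$ does not vanish on $\Sigma$, we have $\Sigma^2=-3$.
Hence $R^1\pi_*\O_S=\O_{\PP^1}(-3)$, so that $h^1(\O_S)=0$ and $\chi(\O_S)=3$.
The fibers of $\pi$ are integral, so $L=\O_S(\Sigma+4F)$ is ample by Nakai's Criterion. It has $K_S\cdot L=1$.
It remains to show $H^2(S,\shA_L)=0$.

The normal sheaf $\shN=\O_S(6\Sigma+18F)$ has $R^1\pi_*\shN=0$, and $\pi_*\shN$ is the sum of invertible sheaves of degrees
$18,12,9,6,3,0$. So $H^1(S,\shN)=0$. Its global sections contain the monomials
$$
y^j,\ xy^j,\ x^2y^j,\ zy^j\quad(j\leq 4)\qquad\text{and}\qquad xzy^j\quad(j\leq 3).
$$
We claim that these span $Q$. The Tjurina ideals of $f_0$ are
$$
\begin{array}{c|ccc}
 & p=2 & p=3 & p\neq 2,3\\
\hline
E_7 & (z^2,\,x^2+y^3,\,xy^2) & (z,\,x^3,\,y^3) & (z,\,3x^2+y^3,\,xy^2)\\
E_8 & (z^2,\,x^2,\,y^4) & (z,\,x^3,\,y^4) & (z,\,x^2,\,5y^4,\,y^5)
\end{array}
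$$
and one reads off the claim for $f_0$. The terms of $f-f_0$ have higher weight than $f_0$ in its quasihomogeneous grading.
So the associated graded of $Q$ for the weight filtration is a quotient of the Tjurina algebra of $f_0$, and the claim follows.

Let $\shA$ be the Atiyah sheaf of the $\GG_m^2$-torsor over $S$, which is an extension of $\Theta_S$ by $\O_S^{\oplus 2}$.
The analogue of \eqref{normal sequence} for invariant vector fields on the torsor is
$$
0\lra\shA\lra\shE\lra\shN\lra Q\lra 0,
$$
where
$$
\shE=\O_S(F)^{\oplus 2}\oplus\O_S(\Sigma)\oplus\O_S(2\Sigma+6F)\oplus\O_S(3\Sigma+9F).
$$
By the preceding paragraph $H^2(S,\shA)$ injects into $H^2(S,\shE)$.
The last three summands have no second cohomology, because they have positive degree on the fibers of $\pi$ and $K_S=F$.

The sheaf $\shA_L$ is the quotient of $\shA$ by a copy of $\O_S$, generated by the vector field
of the one-parameter subgroup with weights $F\mapsto 1$ and $\Sigma\mapsto -4$.
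The first two components of this vector field in $\shE$ are $y_0$ and $y_1$.
Therefore $H^2(S,\O_S)\ra H^2(S,\shE)$ is Serre dual to the bijection
$$
(y_0,y_1):H^0(S,\O_S)^{\oplus 2}\lra H^0(S,\O_S(F)).
$$
It follows that $H^2(S,\O_S)\ra H^2(S,\shA)$ is surjective, so its cokernel $H^2(S,\shA_L)$ vanishes.
\qed

%===========================================================
\section{Models for log terminal singularities}
\label{Log terminal}

Log terminal surface singularities over $k$ are rational, and their dual graphs are the same in all characteristics
(Koll\'ar \cite{Kollar 2013}, Proposition 2.28 and Section 3.3).
The exceptional curves on the minimal resolution are smooth and rational, with simple normal crossings.
They form either a chain, or a star with three arms whose determinants are
\begin{equation}
\label{platonic}
(2,2,n),\qquad(2,3,3),\qquad(2,3,4)\qquad\text{or}\qquad(2,3,5).
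\end{equation}
We write $E_0$ for the central curve. A chain is regarded as a star with at most one arm, by choosing one of its ends as $E_0$.
An arm is denoted by $[b_1,\ldots,b_r]$, where the $-b_i$ are the self-intersection numbers, starting next to $E_0$.

In small characteristics the graph does not determine the singularity. It does, however, determine an associated graded ring.
For the complete local ring $B$ of such a singularity, let $I_m\subset B$ be the ideal of functions vanishing to order at least $m$ along $E_0$,
and put $\gr(B)=\bigoplus_{m\geq 0}I_m/I_{m+1}$. By Chevalley's Theorem the $I_m$ define the adic topology on $B$.
The following fact is well known, compare \cite{Tomari; Watanabe 1989}. We give a proof that is valid for all $p$.

\begin{lemma}
\label{graded ring}
Up to isomorphism, the graded ring $\gr(B)$ depends only on the weighted dual graph with its central vertex.
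\end{lemma}

\proof
Let $Z\ra\Spec(B)$ be the minimal resolution. Among the exceptional divisors that have coefficient $m$ at $E_0$ and non-positive intersection
with each curve in the arms, there is a smallest one $Z_m$. It is determined by the graph.
Given a non-zero function in $I_m$, take the exceptional part of its divisor and lower the coefficient at $E_0$ to $m$.
This gives a divisor of the above kind. Hence $I_m=H^0(Z,\O_Z(-Z_m))$, and we get an inclusion
$$
I_m/I_{m+1}\subset H^0(E_0,\O_{E_0}(-Z_m)).
$$
We claim that it is an equality. This is clear if $d=-Z_m\cdot E_0$ is negative.
Otherwise, choose any $d$ points on $E_0$ away from the arms.
Since $B$ is complete, there are curves on $Z$ meeting the exceptional divisor transversally in just these points.
Adding such curves through the arms, we get an effective divisor that has the same intersection numbers with the exceptional curves as $-Z_m$.
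On the resolution of a rational singularity the two are linearly equivalent (Lipman \cite{Lipman 1969}, Theorem 12.1).
So the image contains the general section on $E_0$, and the claim follows.

Thus $\gr(B)$ is the subring of $\bigoplus_m H^0(E_0,\O_{E_0}(-mE_0))$ given by vanishing conditions at the points where the arms are attached,
with orders determined by the graph. There are at most three such points on $E_0\simeq\PP^1$, so their position does not matter.
\qed

\begin{proposition}
\label{graded models}
For each log terminal singularity $B$, the ring $\prod_m I_m/I_{m+1}$ is a log terminal singularity with the same graph,
and it has a model of rational or elliptic type.
\end{proposition}

\proof
We first realize the graph equivariantly. Take one of the affine surfaces \eqref{equations}.
Its $\GG_m$-action lifts to the minimal resolution. The central curve contains three fixed points, so it is fixed pointwise.
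Every other exceptional curve contains at least two fixed points. We are going to blow up fixed points, and then select some of the exceptional curves.

The basic step is as follows. Let $C$ be a selected curve, with a fixed point that lies on no other selected curve, and let $c\geq 1$.
Blow up this point, and then $c-1$ times the intersection of $C$ with the newest exceptional curve.
This lowers $C^2$ by $c$. The last exceptional curve $C'$ has self-intersection $-1$, meets $C$, and contains a further fixed point.
We may select $C'$ and repeat the step with it, or stop without selecting it.
So we can lower $C^2$ by any positive amount, and at the same time attach an arbitrary, possibly empty, arm to $C$.

Consequently, any arm can be produced from the long arm of a suitable $D_n$:
If it has the form $[2,\ldots,2]$ there is nothing to do. Otherwise we let the long arm end at the first curve with $b_i\geq 3$, and apply the basic step there.
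Likewise, a short arm $[2]$ of $D_n$ can be turned into any arm with $b_1\geq 3$.
We may also apply the basic step at a general point of $E_0$, and we may leave arms unselected.

In this way all chains arise from some $D_n$. Now consider a star with three arms. By \eqref{platonic} one of them is $[2]$,
and we use a short arm of $D_n$ for it. If $E_0^2\leq -3$, we produce the second arm from the long arm,
attach the third at a general point of $E_0$, and discard the other short arm.
Suppose $E_0^2=-2$. If one of the two remaining arms is $[2]$ or has $b_1\geq 3$, we produce it from the other short arm, and the last one from the long arm.
Otherwise one of them is $[2,2]$, and the other one is
$$
[2,2],\qquad[2,3],\qquad[2,2,2]\qquad\text{or}\qquad[2,2,2,2].
$$
The first graph is $E_6$, and the second arises from $E_6$ by one blowing-up. The last two are $E_7$ and $E_8$.

Let $B'$ be the complete local ring obtained by contracting the selected curves, with its filtration $I'_m$.
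In the cases $E_7$ and $E_8$ it has a model of elliptic type, by Proposition \ref{models e7 e8}.
In all other cases we perform the same blowing-ups on the resolution of a model from Proposition \ref{models d e6},
and Lemma \ref{modification} gives a model of rational type.

The group $\GG_m$ acts on the conormal sheaf of $E_0$ with some weight $a$.
This weight is non-zero, because otherwise the action would be trivial on all infinitesimal neighborhoods of $E_0$.
The action on $I'_m/I'_{m+1}$ has weight $ma$. So the weight decompositions of the rings $B'/I'_n$ split the filtration,
compatibly with multiplication, and $B'\simeq\prod_m I'_m/I'_{m+1}$. By Lemma \ref{graded ring} this is the ring in the assertion.
\qed

\medskip
To pass from the graded ring back to $B$, we apply Proposition \ref{globalization} once more, this time with $\delta=0$.

\begin{proposition}
\label{all models}
Let $B$ be the complete local ring of a log terminal singularity on a normal surface over $k$.
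Then there is an algebraically closed extension $k\subset k'$ such that $B\hat{\otimes}_kk'$ has a model of rational or elliptic type over $k'$.
\end{proposition}

\proof
Let $\Spec(W)$ be an affine neighborhood containing no further singular point.
Write $J_m\subset W$ for the preimage of $I_m$, with $J_m=W$ for $m\leq 0$, and form the extended Rees algebra
$$
W^+=\bigoplus_{m\in\ZZ}J_m\tau^{-m}\subset W[\tau,\tau^{-1}].
$$
By Proposition \ref{graded models} the ring $\gr(B)$ has noetherian completion, so it is finitely generated.
Since the $I_m$ define the adic topology, $W^+$ is finitely generated as well. It is flat over $k[\tau]$, with fiber $\gr(B)$ over $\tau=0$,
and becomes $W[\tau,\tau^{-1}]$ after inverting $\tau$.
The singular point defines a section over $k[\tau]$ passing through the vertex of $\Spec\gr(B)$.
The family is smooth outside this section.

Let $A$ be the completion of $W^+$ at the vertex. This is a pinched deformation of $\prod_mI_m/I_{m+1}$ over $R=k[[\tau]]$, with $\delta=0$.
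Choose a model $S$ as in Proposition \ref{graded models}, and let $\foS$ and $T$ be given by Proposition \ref{globalization}.
The non-smooth locus of $\foS\ra\Spec(R)$ and its infinitesimal neighborhoods are finite over $R$ and supported at $s$ on the closed fiber.
So they can be read off from $A$. It follows that $T$ has exactly one singular point,
with complete local ring $B\hat{\otimes}_kk'$, where $k'$ is the algebraic closure of $k((\tau))$.

It remains to see that $T$ has the same type as $S$. The vanishing of $h^1(\O)$, and of $h^2(\O)$ for rational type, passes to $T$ by semicontinuity.
For elliptic type the family is Gorenstein. Then the intersection numbers and the Euler characteristic in \eqref{elliptic type} are constant,
and nefness passes from the closed to the generic fiber.

Finally, let $\shF$ be the relative tangent sheaf or the Atiyah sheaf, according to the type, on the smooth locus $\foS^\circ$.
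Suppose that the corresponding group $H^2$ on $T$ is non-zero. By \eqref{duality} and flat base change,
$\shF^\vee\otimes\omega$ has a non-zero section on the generic fiber of $\foS^\circ$.
After multiplication by a suitable power of $\tau$, it extends to $\foS^\circ$ with non-zero restriction to $S^\circ$.
This contradicts \eqref{duality} for $S$.
\qed

%===========================================================
\section{Normality of closed fibers}
\label{Normality}

Over a perfect field, we call a normal surface singularity log terminal or sandwiched if it has this property over the algebraic closure.

\begin{theorem}
\label{main}
Let $R$ be a discrete valuation ring with perfect residue field $k$, and $X$ be a normal scheme that is flat and of finite type over $R$.
Suppose that the closed fiber $X_0$ is of pure dimension two and regular in codimension one, and that each singularity on its normalization
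is log terminal or sandwiched. Then $X_0$ is normal, and $X$ is Cohen--Macaulay along $X_0$.
\end{theorem}

\proof
The fiber $X_0$ satisfies $(S_1)$ and is smooth outside finitely many closed points, so it is reduced.
Since $k$ is perfect, its normalization commutes with field extensions.
For each algebraically closed extension $k\subset k'$ there is a complete discrete valuation ring $R'$ over $R$, with the same uniformizer $t$
and with residue field $k'$. By Lemma \ref{base change}, the scheme $X\otimes_RR'$ is normal along its closed fiber, which is all we use.
So we may assume that $R$ is complete and $k$ is algebraically closed, and we are free to enlarge $k$.

Let $A$ be the complete local ring of $X$ at a closed point $x\in X_0$. By excellence it is normal of dimension three,
and $A/tA$ is reduced with regular punctured spectrum. The latter is connected, by the Connectedness Theorem.
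Hence $A/tA$ is a domain, of finite colength $\delta$ in its normalization $B$.
The ring $B$ is the complete local ring of the normalization of $X_0$ at the unique point over $x$, and $A$ is a pinched deformation of $B$.

By Corollary \ref{sandwiched} and Proposition \ref{all models} we may assume, after enlarging $k$, that $B$ has a model of rational or elliptic type.
Propositions \ref{rational criterion} and \ref{elliptic criterion} give $\delta=0$.
So $X_0$ is normal at $x$. Being a normal surface it is Cohen--Macaulay, and the same then holds for $X$ along the Cartier divisor $X_0$.
\qed

\begin{corollary}
\label{plt}
Let $(X,D+\Delta)$ be a three-dimensional purely log terminal pair, where $\Delta\geq 0$ and the prime divisor $D$ is Cartier.
Suppose that $X$ is of finite type over a perfect field, or that $X$ is flat and of finite type over an excellent discrete valuation ring
with perfect residue field and $D$ is the closed fiber. Then $D$ is normal, and $X$ is Cohen--Macaulay along $D$.
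\end{corollary}

\proof
The surface $D$ is regular in codimension one, by \cite{Kollar 2013}, Theorem 2.31.
By adjunction, its normalization together with the different is a Kawamata log terminal pair (see \cite{Kollar 2021}, Corollary 10).
So the normalization has only log terminal singularities.
In the second case the theorem applies directly. In the first case, a local equation $t$ for $D$ defines a flat morphism to the affine line,
and we apply the theorem over $R=k[t]_{(t)}$.
\qed

\medskip
Koll\'ar \cite{Kollar 2021}, Corollary 11 showed that a normal threefold $X$ is terminal near a divisor $D$ whose normalization has canonical singularities,
provided that $K_X+D$ is Cartier and both $X$ and $D$ have isolated singularities.
If $D$ is Cartier, the assumption on the canonical class holds automatically, and $X$ has only hypersurface singularities:

\begin{corollary}
\label{du val}
Let $X$ be a normal threefold over an algebraically closed field, and $D\subset X$ be an effective Cartier divisor with isolated singularities.
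If the normalization of $D$ has only rational double points, then $X$ has at most compound Du Val singularities along $D$, and in particular is Gorenstein there.
If the normalization is smooth, then $X$ is smooth along $D$.
\end{corollary}

\proof
As in the previous proof, Theorem \ref{main} shows that $D$ is normal.
So at each closed point of $D$, the threefold has a hypersurface section that is smooth or a rational double point.
\qed

\medskip
For example, consider the terminal threefold singularity in characteristic two found by Totaro \cite{Totaro 2019}, which is not Cohen--Macaulay.
By Theorem \ref{main}, no hypersurface section through it with an isolated singularity has log terminal or sandwiched normalization.

%===========================================================
\begin{thebibliography}{99}

\bibitem{Artin 1962}
M.\ Artin:
Some numerical criteria for contractability of curves on algebraic surfaces.
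Amer.\ J.\ Math.\ 84 (1962), 485--496.

\bibitem{Artin 1977}
M.\ Artin:
Coverings of the rational double points in characteristic $p$.
In: Complex analysis and algebraic geometry, pp.\ 11--22. Iwanami Shoten, Tokyo, 1977.

\bibitem{ABP 2024}
E.\ Arvidsson, F.\ Bernasconi, Zs.\ Patakfalvi:
On the properness of the moduli space of stable surfaces over $\ZZ[1/30]$.
Moduli 1 (2024), e3.

\bibitem{BGM 2012}
Y.\ Boubakri, G.-M.\ Greuel, T.\ Markwig:
Invariants of hypersurface singularities in positive characteristic.
Rev.\ Mat.\ Complut.\ 25 (2012), 61--85.

\bibitem{Cascini; Tanaka 2019}
P.\ Cascini, H.\ Tanaka:
Purely log terminal threefolds with non-normal centres in characteristic two.
Amer.\ J.\ Math.\ 141 (2019), 941--979.

\bibitem{Elkik 1978}
R.\ Elkik:
Singularit\'es rationnelles et d\'eformations.
Invent.\ Math.\ 47 (1978), 139--147.

\bibitem{Ferrand 2003}
D.\ Ferrand:
Conducteur, descente et pincement.
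Bull.\ Soc.\ Math.\ France 131 (2003), 553--585.

\bibitem{Greuel; Steenbrink 1983}
G.-M.\ Greuel, J.\ Steenbrink:
On the topology of smoothable singularities.
In: Singularities, Part 1, Proc.\ Sympos.\ Pure Math.\ 40, pp.\ 535--545. Amer.\ Math.\ Soc., Providence, 1983.

\bibitem{SGA 2}
A.\ Grothendieck:
Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2).
North-Holland, Amsterdam, 1968.

\bibitem{Hacon; Witaszek 2022}
C.\ Hacon, J.\ Witaszek:
On the relative minimal model program for threefolds in low characteristics.
Peking Math.\ J.\ 5 (2022), 365--382.

\bibitem{Hacon; Xu 2015}
C.\ Hacon, C.\ Xu:
On the three dimensional minimal model program in positive characteristic.
J.\ Amer.\ Math.\ Soc.\ 28 (2015), 711--744.

\bibitem{Kollar 1996}
J.\ Koll\'ar:
Rational curves on algebraic varieties.
Springer, Berlin, 1996.

\bibitem{Kollar 2013}
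J.\ Koll\'ar:
Singularities of the minimal model program.
Cambridge University Press, Cambridge, 2013.

\bibitem{Kollar 2021}
J.\ Koll\'ar:
Relative MMP without $\QQ$-factoriality.
Electron.\ Res.\ Arch.\ 29 (2021), 3193--3203. arXiv:2012.05327.

\bibitem{Kollar 2023}
J.\ Koll\'ar:
Families of stable 3-folds in positive characteristic.
\'Epijournal G\'eom.\ Alg\'ebrique 7 (2023), Art.\ 6.

\bibitem{Laufer 1977}
H.\ Laufer:
On $\mu$ for surface singularities.
In: Several complex variables, Part 1, Proc.\ Sympos.\ Pure Math.\ 30, pp.\ 45--49. Amer.\ Math.\ Soc., Providence, 1977.

\bibitem{Lee; Nakayama 2013}
Y.\ Lee, N.\ Nakayama:
Simply connected surfaces of general type in positive characteristic via deformation theory.
Proc.\ London Math.\ Soc.\ 106 (2013), 225--286.

\bibitem{Lipman 1969}
J.\ Lipman:
Rational singularities, with applications to algebraic surfaces and unique factorization.
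Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 36 (1969), 195--279.

\bibitem{MSTWW 2022}
L.\ Ma, K.\ Schwede, K.\ Tucker, J.\ Waldron, J.\ Witaszek:
An analogue of adjoint ideals and PLT singularities in mixed characteristic.
J.\ Algebraic Geom.\ 31 (2022), 497--559.

\bibitem{Posva 2021}
Q.\ Posva:
Gluing theory for slc surfaces and threefolds in positive characteristic.
arXiv:2110.09387.

\bibitem{Posva 2025}
Q.\ Posva:
Pathological MMP singularities as $\alpha_p$-quotients.
arXiv:2501.01179.

\bibitem{Spivakovsky 1990}
M.\ Spivakovsky:
Sandwiched singularities and desingularization of surfaces by normalized Nash transformations.
Ann.\ of Math.\ 131 (1990), 411--491.

\bibitem{Stacks}
The Stacks Project Authors:
The Stacks Project.
\url{https://stacks.math.columbia.edu}.

\bibitem{Tomari; Watanabe 1989}
M.\ Tomari, K.-i.\ Watanabe:
Filtered rings, filtered blowing-ups and normal two-dimensional singularities with ``star-shaped'' resolution.
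Publ.\ Res.\ Inst.\ Math.\ Sci.\ 25 (1989), 681--740.

\bibitem{Totaro 2019}
B.\ Totaro:
The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay.
J.\ Algebraic Geom.\ 28 (2019), 751--771.

\bibitem{Wahl 1981}
J.\ Wahl:
Smoothings of normal surface singularities.
Topology 20 (1981), 219--246.

\end{thebibliography}

\end{document}
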